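\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\err}{err}

\title[Random circuits are strong designs]{Random circuits are strong unitary designs\\ at the scrambling time}
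\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We apply independent Haar-random two-qudit gates to uniformly random edges of a graph with $n$ vertices. We ask after how many gates the circuit cannot be told from a Haar-random unitary by $k$ adaptive queries to the circuit, its inverse, its transpose and its conjugate. For every fixed $k\ge2$, the answer is of order $n\log n$ on the complete graph and of order $n^{1+1/d}$ on the $d$-dimensional torus, even if the positions of the gates are public. The previous bound for general $k$ was of order $n^2$. The proof shows that there is a single slow mechanism, the separation of two replicas, which is controlled by a birth-and-death chain. We also prove that three independent ensembles which resist parallel queries compose into one which resists adaptive queries.
\end{abstract}

\maketitle

\section{Introduction, model, and main result}

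Producing a Haar-random unitary on $n$ particles takes exponentially many local operations, but reproducing its first few moments does not. The time that local random dynamics needs in order to pass for a Haar-random unitary is a basic mixing time of quantum information theory. The \emph{fast scrambling} heuristic of \cite{HP07,SS08} predicts that, with all-to-all interactions, it is of order $\log n$.

The answer depends on what the observer may do. If the unitary can only be run forwards, suitable circuits of depth $O(\log n)$ suffice even on a line \cite{SHH25,LL24}. In such circuits a local perturbation reaches only a small part of the system, and one use of the inverse reveals this. Indeed, the usual probes of scrambling, such as out-of-time-order correlators, involve the inverse or the conjugate. Schuster, Ma, Lombardi, Brand\~ao and Huang \cite{SMLBH25} therefore introduced \emph{strong} unitary designs, which withstand these queries too, and constructed them in logarithmic depth. Further constructions dispense with ancillas or respect a grid geometry \cite{PBOM26,DCM26,FGHD26}.

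These ensembles are engineered for the purpose. The standard model of a scrambler has no such structure: each gate simply acts on a random pair of particles. For this model and general $k$, the best upper bound known to us is the $O(n^2)$ gates supplied by the spectral gap \cite{BHH16,CHH24,BH26}, while fast scrambling predicts $n\log n$. The purpose of this paper is to prove the prediction, together with its analogue on lattices.

We now describe the model. Let $G$ be a connected graph with vertex set $V$, $|V|=n$. Place a qudit $\C^q$ at each vertex and set $D=q^n$. A \emph{layout} is a sequence $\be=(e_1,\dots,e_s)$ of independent uniform edges, and $\Ex$ denotes expectation over the layout. Given $\be$, let $U_t$ be a Haar-random element of $U(q^2)$ acting on $e_t$, independently for each $t$. We write $\mu_\be$ for the law of $U_s\cdots U_1\in U(D)$.

A \emph{$k$-query experiment} has a query register $Q=\C^5\otimes\C^D$ and an arbitrary finite-dimensional memory. It is specified by a unit vector $\psi_0$, unitaries $Y_1,\dots,Y_k$ and a projection $\Pi_*$ on the joint space. For $U\in U(D)$, set
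\begin{equation}\label{eq:experiment}
O(U)=1\oplus U\oplus U^*\oplus U^T\oplus\bar U\ \text{ on }Q,\qquad
\psi_j(U)=Y_j\,O(U)\,\psi_{j-1}(U).
\end{equation}
The acceptance probability is $f(U)=\|\Pi_*\psi_k(U)\|^2$. This covers adaptive and controlled queries and, by purification, intermediate measurements. For a probability measure $\mu$ on $U(D)$, define
\[
\err_k(\mu)=\sup_f\Big|\int f\,d\mu-\int f\,d\mu_{\rm Haar}\Big|,
\]
the supremum being over all $k$-query experiments. Up to a factor $2$, this dominates the \emph{measurable error} of \cite{SMLBH25}. We call $\mu$ a \emph{strong $\eps$-approximate $k$-design} if $\err_k(\mu)\le\eps$.

\subsection{Main result}
We consider two families of graphs, each with its own time scale:
\begin{itemize}
\item the complete graph on $n\ge2$ vertices, with $t_n=\log n$;
\item the torus $(\Z/\ell\Z)^d$, with $d$ fixed, $\ell\ge3$, $n=\ell^d$ and $t_n=\ell$.
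\end{itemize}

\begin{theorem}[Strong designs]\label{th:main}
Fix $q\ge2$ and $k\ge2$. For each of these families there are constants $c,C>0$, depending only on $q,k,d$, with the following properties.
\begin{enumerate}
\item If $s\le c\,n\,t_n$, then $\err_k(\mu_\be)\to1$ in probability as $n\to\infty$.
\item For every $\eps\in(0,1/2]$,
\begin{equation}\label{eq:main}
\Ex\big[\err_k(\mu_\be)\big]\le\eps\qquad\text{whenever}\qquad s\ge C\,n\,t_n\,\frac{\log(n/\eps)}{\log n}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus $O(n\log(n/\eps))$ gates suffice on the complete graph, and $O(n^{1+1/d})$ gates achieve polynomially small error on the torus. The lower bound is the familiar light-cone obstruction; the new statement is \eqref{eq:main}. The supremum over experiments is inside the expectation, so a typical \emph{fixed} layout gives a strong design. By convexity, so does the average over layouts.

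A layout has depth $O(s/n+\log n)$ with high probability. Indeed, the mean number of time-ordered chains of $m$ gates, each sharing a qudit with the next, is at most $\binom sm(4/n)^{m-1}$. The all-to-all circuit is therefore a strong design at depth $O(\log n)$.

Throughout, $c$ and $C$ denote positive constants that depend only on $q,k,d$ and may change from line to line.

\subsection{Further remarks and open problems}

\subsubsection{Comparison with earlier work}
Second moments of the all-to-all circuit are well understood \cite{HL09,BF15}; in particular, its output anticoncentrates after order $n\log n$ gates \cite{DHB22}. For higher moments, Harrow and Mehraban \cite{HM23} obtained designs of depth $O(n^{1/d})$ on grids with a particular schedule of gates. LaRacuente \cite{LaR25} proved that $n\log n\cdot e^{O(\log^*n)}$ randomly placed gates give additive-error designs on bounded-degree and complete graphs. These two results concern forward queries. On the torus the latter bound is far below the lower bound in Theorem \ref{th:main}, so time reversal changes the problem.

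\subsubsection{The method}
One step of our proof resembles the analysis of the averaging process by Caputo, Quattropani and Sau \cite{CQS26}. They express its $L^2$-distance through two replicas driven by the same edge updates, and follow their separation by a birth-and-death chain that is slow near the origin. This identifies a mechanism by which mixing is delayed: the replicas remain bound together.

A Haar gate also acts on moments as an average over an edge. The analogue of a bound pair is a copy of $U$ and a copy of $\bar U$ acting on an almost maximally entangled state. Their separation is measured by the weight chain of \cite{HL09}, again a birth-and-death chain that is slow near the origin. Our main task is to show that, for \emph{every} $k$, nothing else is slow. We do so with a log-Sobolev inequality in which bound pairs appear as an explicit penalty.

That inequality combines the martingale method of Nachtergaele \cite{Nac96} with the convexity inequality of Ricard and Xu \cite{RX16}. The passage to uniform bounds follows the classical scheme in \cite{DS96}. The passage from parallel to adaptive queries is a unitary counterpart of the composition theorem of Maurer and Pietrzak \cite{MP04}. It is inspired by the use of outer randomizing layers in \cite{MH25,SMLBH25}.

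\subsubsection{Open problems}
We have not tracked the dependence of $C$ on $k$. The proof uses the independence of the edges $e_t$, so it does not cover periodic brickwork layouts. We also do not know whether $\err_k$ exhibits cutoff, or whether its location would depend on $k$.

\section{Proof of Theorem \ref{th:main}}

We first introduce the replica chain and state the estimate for parallel queries that it yields. We then deduce the two parts of the theorem.

\subsection{Paired replicas and the birth-and-death chain}
For $a,b\ge0$, let $U(D)$ act on $\cH_{a,b}=(\C^D)^{\otimes(a+b)}$ by $\pi(U)=U^{\otimes a}\otimes\bar U^{\otimes b}$. For $A\subset V$, define
\[
\cE_A(y)=\int\pi(U)\,y\,\pi(U)^*\,dU,
\]
where $U$ is Haar-random on the qudits of $A$, and put $\cE=\cE_V$. The circuit acts by the channel $\Phi_\be=\cE_{e_s}\cdots\cE_{e_1}$. We write $H$ for the average of $1-\cE_e$ over the edges $e$ of $G$.

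For $i\le a$ and $j\le b$, let $P^{ij}_x$ be the projection onto the maximally entangled state $q^{-1/2}\sum_v|vv\rangle$ of the $i$-th forward copy and the $j$-th conjugate copy of the qudit $x$. Set $P_A^{ij}=\prod_{x\in A}P_x^{ij}$, and let $Z_A$ be the projection onto the sum over $i,j$ of the ranges of $P_A^{ij}$. The \emph{traceless subspace} $T_{a,b}=\ker Z_V$ is invariant under $\pi$. We put $T_j=\bigoplus_{a+b=j}T_{a,b}$.

The \emph{degree} of an irreducible representation of $U(D)$ with highest weight $\lambda$ is $\sum_i|\lambda_i|$. We use the following classical facts for $D\ge k$ and $a+b=j\le k$; see \cite{Koi89} and Weyl's dimension formula.
\begin{itemize}
\item[(R1)] The irreducible components of $T_{a,b}$ have degree $j$, and those of its orthogonal complement have smaller degree. Every irreducible representation of degree $j$ occurs in $T_j$.
\item[(R2)] There are at most $C$ irreducible representations of degree $j$, and their dimensions $d_\lambda$ satisfy $cD^j\le d_\lambda\le D^j$.
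\end{itemize}

Fix a pair $(i,j)$. The projections $P_x^{ij}$, $x\in V$, commute. Measuring them in a state $\rho$ gives a random set $S$, the set of sites where the outcome is $0$. On an edge $e=\{x,y\}$, the representation $U\otimes\bar U$ is the sum of the trivial representation, on the range of $P_e^{ij}$, and an irreducible one of dimension $q^4-1$. By Schur's lemma, the law of $S$ therefore evolves under $\cE_e$ by a Markov rule. If $S\cap e=\emptyset$, nothing happens. Otherwise $S\cap e$ is replaced by
\begin{equation}\label{eq:rule}
\{x\},\ \{y\},\ \{x,y\}\quad\text{with probabilities}\quad\theta,\ \theta,\ 1-2\theta,\qquad\theta=\frac1{q^2+1}\le\frac15.
\end{equation}
On the complete graph, after averaging over the layout, $|S|$ is a birth-and-death chain. Its probabilities of jumping up and down from $w$ are
\begin{equation}\label{eq:BD}
p_w=\frac{2(1-2\theta)\,w(n-w)}{n(n-1)},\qquad r_w=\frac{2\theta\,w(w-1)}{n(n-1)}.
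\end{equation}

We now define a positive matrix $K$ on $\cH_{a,b}$ that detects bound pairs. On the complete graph, set
\[
K=\sum_{i,j}\mathbf 1\{W^{ij}\le n/2\},\qquad W^{ij}=\sum_{x\in V}(1-P_x^{ij}).
\]
On the torus, let $R=\lceil40\log_2n\rceil$. For $n$ large, cut each coordinate cycle into arcs of lengths in $[R,2R)$. This partitions $V$ into boxes, and we set
\[
K=\sum_{i,j}\ \sum_{\text{boxes }A}P_A^{ij}.
\]
In both cases $K$ is real and symmetric in the computational basis.

\begin{lemma}[Separation of replicas]\label{lem:BD}
Let $a+b\le k$. For $n$ large and $s\ge Cnt_n$,
\[
\Ex\Big[\sup_\rho\,\tr\big(K\,\Phi_\be(\rho)\big)\Big]\le n^{-12},
\]
where $\rho$ ranges over the states supported on $T_{a,b}$.
\end{lemma}

\begin{proof}
For such $\rho$, the initial set $S$ is nonempty for every pair $(i,j)$. The rule \eqref{eq:rule} preserves inclusion if two chains use the same random choices, and each term of $K$ is a decreasing event of $S$. Hence, for each layout, the supremum over initial laws of the probability of such an event is at most the sum of its probabilities from the $n$ singletons. There are at most $k^2n$ terms in $K$. It therefore suffices to bound each probability by $Cn^{-15}$, starting from a singleton and averaging over the layout.

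\emph{Complete graph.} Let $w_0=\lfloor n/2\rfloor$. Put $\varphi(w)=1/w$ for $1\le w\le w_0$, and $\varphi(w)=(4/5)^{w-w_0}/w_0$ for $w\ge w_0$. For $w<w_0$, the mean one-step increment of $\varphi$, divided by $\varphi(w)$, is at most
\[
\frac2{n(n-1)}\Big(\theta w-(1-2\theta)\frac{w(n-w)}{w+1}\Big)\le\frac2{n(n-1)}\Big(\frac n{10}-\frac{3n}{20}\Big)\le-\frac1{10n}.
\]
For $w_0\le w\le2n/3$ we have $r_w\le\frac23p_w$ and $p_w\ge c$. The same ratio is then at most $-p_w/5+r_w/4\le-p_w/30\le-1/(10n)$. For $w>2n/3$, the next value of $\varphi$ is at most $(4/5)^{n/6-1}$. After $s$ steps, the mean of $\varphi(|S|)$ is thus at most
\[
\Big(1-\frac1{10n}\Big)^s+10n\,(4/5)^{n/6-1}.
\]
Since $\varphi\ge1/n$ on $[1,n/2]$, Markov's inequality gives the claim.

\emph{Torus.} Fix a box and a site $z$ such that the box contains all sites within sup-distance $R/2-1$ of $z$. Tag a point of $S$. When an edge at the tag is updated, put the tag on an endpoint nearest to $z$ among those that belong to the new set.

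Let $\Delta$ be the cyclic distance from the tag to $z$ in a given coordinate. Each edge is chosen with probability $1/(dn)$. If $\Delta\ge1$, one edge at the tag decreases $\Delta$ with probability $1-\theta$, and at most one edge increases it, with probability $\theta$. If $\Delta=0$, two edges increase it, each with probability $\theta$. The next value $\Delta'$ therefore satisfies
\[
\E\big[2^{\Delta'}\mid\Delta\big]\le\Big(1-\frac1{5dn}\Big)2^\Delta+\frac3{5dn}.
\]
So $\E[2^\Delta]\le4$ after $Cn\ell$ steps. By Markov's inequality, $S$ misses the box with probability at most $8d\,2^{-R/2}\le8d\,n^{-20}$.
\end{proof}

For a probability measure $\mu$ on $U(D)$, let $\Phi_\mu$ be conjugation by $\pi(U)$ with $U\sim\mu$. Security against parallel queries is measured by
\[
\delta_k(\mu)=\max_{j\le k}\big\|(\Phi_\mu-\cE)|_{\mathrm{End}(T_j)}\big\|_\diamond.
\]
The diamond norm of a Hermiticity-preserving map is the largest trace norm of its output on a state, allowing a reference system; see \cite{Wat18}. Since $\Phi_\mu\cE=\cE\Phi_\mu=\cE$, the quantity $\delta_k$ is submultiplicative under convolution, and it does not increase when gates are added. The next result is proved in Section \ref{sec:parallel}.

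\begin{proposition}[Parallel queries]\label{prop:parallel}
For both families of graphs:
\begin{enumerate}
\item $1-\cE\le C\,n\,(t_n/\log n)\,H$ as Hilbert--Schmidt operators on $\mathrm{End}(\cH_{k,0})$;
\item $\Ex[\delta_k(\mu_\be)]\le1/n$ for $n$ large and $s\ge Cnt_n$.
\end{enumerate}
\end{proposition}

\subsection{Lower bound}\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Let $X$ be the cyclic shift of one qudit $x$. Prepare $U^*XU|0^n\rangle$, measure in the computational basis, and accept if at least $n/3$ digits are nonzero. For Haar-random $U$, the outcome $0^n$ has probability $1/(D+1)$ and all other outcomes are equally likely. The acceptance probability thus tends to $1$.

For the circuit, nonzero digits can occur only at the ends of paths from $x$ whose edges appear in the layout at decreasing times. The mean number of such paths of length $m$ is $\binom sm(2/n)^m$. On the complete graph, the mean number of sites reached is at most $(1+2/n)^s\le n^{2c}$. On the torus, a path of length $m=\lceil\ell/16\rceil$ exists with probability at most $(2es/(nm))^m=o(1)$ if $c$ is small. In both cases, with high probability at most $n/4$ sites are reached, and then the experiment never accepts.
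\end{proof}

\subsection{Upper bound}
The following statement holds for arbitrary ensembles of unitaries.

\begin{proposition}[From parallel to adaptive queries]\label{prop:comp}
Let $g\sim\mu_1$, $U\sim\mu_2$ and $h\sim\mu_3$ be independent elements of $U(D)$, with $\delta_k(\mu_i)\le\delta$ for $i=1,2,3$. Then the law $\mu$ of $g^{-1}Uh$ satisfies
\[
\err_k(\mu)\le C_k\big(\delta^{1/4}+D^{-1}\big),
\]
where $C_k$ depends only on $k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Suppose first that $n$ is large and $C_k/D\le\eps/2$. Split the circuit into three parts of nearly equal length. The inverse of the last part is again a random circuit, with reversed layout. Let $\delta$ be the largest of the three values of $\delta_k$. By Proposition \ref{prop:parallel}(2), submultiplicativity and independence, $\Ex[\delta]\le3(\eps/n)^{C'}$, where $C'$ is as large as we wish if the constant in \eqref{eq:main} is large. Proposition \ref{prop:comp} and Jensen's inequality give \eqref{eq:main}.

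In the remaining cases $n\le C\log(n/\eps)$, and the spectral gap suffices. Both $\mu_\be$ and Haar measure are invariant under global phases, so we may average $f$ over phases. The result is a combination of monomials of bidegree $(j,j)$ in $(U,\bar U)$, with $j\le k$. Since $\tr U^*U=D$, it is a matrix coefficient of $\sigma(U)=U^{\otimes k}\otimes\bar U^{\otimes k}$. As it is bounded by $1$, Schur orthogonality lets us write it as $\tr(F\sigma(U))$ with $\|F\|_\HS\le D^k$. Hence $\err_k(\mu_\be)\le D^k\|\Phi_\be-\cE\|_\HS$, with the channels acting on $\mathrm{End}(\cH_{k,0})$.

The maps $\cE_e$ are orthogonal projections, so Proposition \ref{prop:parallel}(1) gives
\[
\Ex\,\|\Phi_\be-\cE\|_\HS^2\le D^{2k}\Big(1-\frac{\log n}{Cnt_n}\Big)^s.
\]
Since $\log D\le C\log(n/\eps)$, this proves \eqref{eq:main}.
\end{proof}

We turn to Proposition \ref{prop:comp}. In the rest of this section, constants depend only on $k$, and $\E$ is the expectation over $g\sim\mu_1$ and $h\sim\mu_3$. We may assume $D\ge k$ and $\delta\le1$.

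\begin{lemma}\label{lem:transfer}
Let $\sigma$ be a finite-dimensional unitary representation of $U(D)\times U(D)$ whose irreducible components have degree at most $k$ in each factor. For a linear map $B$ from the representation space to a Hilbert space, set
\[
\|B\|_\av^2=\Big\|\iint\sigma(g,h)^*B^*B\,\sigma(g,h)\,dg\,dh\Big\|,
\]
the integral being over Haar measure. Then, for every unit vector $v$, possibly entangled with a reference system,
\[
\E\|B\sigma(g,h)v\|^2\le(k+1)^2\big(\|B\|_\av^2+2\delta\|B\|^2\big).
\]
\end{lemma}

\begin{proof}
Decompose $v=\sum v_{jj'}$ according to the degrees in the two factors. By (R1), the component of degrees $(j,j')$ embeds in a multiple of $T_j\otimes T_{j'}$. So the average of $\sigma|v_{jj'}\rangle\langle v_{jj'}|\sigma^*$ under $\mu_1\times\mu_3$ is within $2\delta\|v_{jj'}\|^2$ of its Haar average in trace norm. Test this against $B^*B$, and apply the Cauchy--Schwarz inequality to the $(k+1)^2$ terms.
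\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
For an irreducible representation $\pi_\lambda$, let $\cF_\lambda\subset L^2(\mu_{\rm Haar})$ be the span of its matrix coefficients. Let $\cF_j$ be the sum of the $\cF_\lambda$ of degree $j$, and put $m_j=\dim\cF_j$ and $\cF_{\le j}=\bigoplus_{i\le j}\cF_i$. The entries of $\psi_j$ in \eqref{eq:experiment} lie in $\cF_{\le j}$.

The formula $(\mathsf R(g,h)\phi)(U)=\phi(g^{-1}Uh)$ defines a representation for which the spaces $\cF_\lambda$ are irreducible and inequivalent. By Schur's lemma and (R2), every map $B$ defined on $\cF_{\le k}$ satisfies
\begin{equation}\label{eq:schur}
\|B\|_\av^2=\max_\lambda\frac{\|B|_{\cF_\lambda}\|_\HS^2}{d_\lambda^2}\le C\max_{j\le k}\frac{\|B|_{\cF_j}\|_\HS^2}{m_j}.
\end{equation}

\emph{Step 1: a bounded substitute for restriction.} Let $\iota:\cF_{\le k}\to L^2(\mu_2)$ send a polynomial to itself. This map may have a very large norm. Let $\iota_j$ be its restriction to $\cF_j$, and $\Gamma_j=\iota_j^*\iota_j$.

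View $\xi(U)=\bigoplus_{\deg\lambda=j}\sqrt{d_\lambda}\,\pi_\lambda(U)$ as a vector, of squared norm $m_j$. Its entries form an orthonormal basis of $\cF_j$, and $\xi(U)$ is obtained by letting $U$ act on $\xi(1)$ from the left. In this basis, $\Gamma_j$ is the transpose of $\int|\xi(U)\rangle\langle\xi(U)|\,d\mu_2$. The same integral under Haar measure is the identity. Since $\delta_k(\mu_2)\le\delta$, we obtain
\[
\tr|\Gamma_j-1|\le\delta m_j.
\]
Let $P_j$ be the spectral projection of $\Gamma_j$ for $[1-\sqrt\delta,1+\sqrt\delta]$. Then
\[
\tr(1-P_j)\le\sqrt\delta\,m_j,\qquad\tr\big(\Gamma_j(1-P_j)\big)\le2\sqrt\delta\,m_j.
\]
Define $J_j=\iota_jP_j$, and let $J$ be the map on $\cF_{\le k}$ that equals $J_j$ on $\cF_j$. Then $\|J_j\|^2\le2$, and \eqref{eq:schur} gives
\begin{equation}\label{eq:J}
\|J\|\le C,\qquad\|\iota-J\|_\av^2\le C\sqrt\delta.
\end{equation}

\emph{Step 2: $J$ almost commutes with a query.} We have $O(g^{-1}Uh)=\alpha\,O(U)\,\beta$, where
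\[
\alpha=1\oplus g^*\oplus h^*\oplus h^T\oplus g^T,\qquad\beta=1\oplus h\oplus g\oplus\bar g\oplus\bar h.
\]
Let $O$ denote multiplication by $O(U)$. It is an isometry from $Q\otimes\cF_{\le k-1}$ to $Q\otimes\cF_{\le k}$, and a unitary on $Q\otimes L^2(\mu_2)$. It satisfies $\iota O=O\iota$ and $\mathsf RO=\alpha O\beta\mathsf R$. On $Q\otimes\cF_{\le k-1}$, consider the map
\[
B=OJ-JO=(\iota-J)O-O(\iota-J)
\]
and the representation $\sigma=\beta\otimes\mathsf R$, which has degree at most $k$ in each factor. The first expression gives $\|B\|\le C$. The unitaries $\alpha,\beta$ act only on $Q$, so the second gives
\[
\|B\sigma v\|\le\|(\iota-J)\mathsf R\,Ov\|+\|(\iota-J)\mathsf Rv\|.
\]
Thus $\|B\|_\av^2\le C\sqrt\delta$ by \eqref{eq:J}. Lemma \ref{lem:transfer} yields $\E\|B\sigma v\|^2\le C\sqrt\delta$ for every unit vector $v$.

By \eqref{eq:experiment},
\[
(\iota-J)\mathsf R\psi_j=Y_j\,\alpha\big[O\beta(\iota-J)\mathsf R\psi_{j-1}+B\sigma\psi_{j-1}\big].
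\]
As $\iota=J$ on constants, induction on $j$ gives
\begin{equation}\label{eq:hybrid}
\big(\E\|(\iota-J)\mathsf R\psi_k\|^2\big)^{1/2}\le C\delta^{1/4}.
\end{equation}

\emph{Step 3: $J$ almost preserves norms.} Put $w=\Pi_*\psi_k$. The acceptance probability is $\|w\|^2$ under Haar measure and $\E\|\iota\mathsf Rw\|^2$ under $\mu$. Since $\Pi_*$ commutes with $\iota$, $J$ and $\mathsf R$, \eqref{eq:hybrid} shows that the latter is within $C\delta^{1/4}$ of $\E\|J\mathsf Rw\|^2$.

For any $v$ we have $\|Jv\|^2-\|v\|^2=\mathrm{Re}\,\langle v,B'v\rangle$, where
\[
B'=\sum_j(J_j^*J_j-1_{\cF_j})+2\sum_{i<j}J_i^*J_j,\qquad\|B'\|\le C.
\]
By Step 1, $\|J_j^*J_j-1_{\cF_j}\|_\HS^2\le2\sqrt\delta\,m_j$. For $i<j$, the map $J_i^*J_j$ has norm at most $2$ and rank at most $m_i\le CD^{-2}m_j$. Hence $\|B'\|_\av^2\le C(\sqrt\delta+D^{-2})$ by \eqref{eq:schur}. Lemma \ref{lem:transfer} now gives
\[
\big|\E\|J\mathsf Rw\|^2-\|w\|^2\big|\le\E\|B'\mathsf Rw\|\le C(\delta^{1/4}+D^{-1}).\qedhere
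\]
\end{proof}

\section{Proof of Proposition \ref{prop:parallel}}\label{sec:parallel}

If $a+b=a'+b'$ and $a\ne a'$, the random phase of a single gate annihilates the off-diagonal blocks between $T_{a,b}$ and $T_{a',b'}$. So we may treat each pair $(a,b)$ separately. We fix one and, renaming $k$, assume $a+b=k\ge1$.

Our goal is a log-Sobolev inequality with the matrix $K$ as a penalty, Proposition \ref{prop:LSI}. In Section \ref{sec:conclusion} we combine it with Lemma \ref{lem:BD}.

\subsection{Preliminaries}
Write $\cM=\mathrm{End}(\cH_{a,b})=\bigotimes_{x\in V}\cM_x$ and $\cM_A=\bigotimes_{x\in A}\cM_x$. On any matrix algebra, $\tau$ is the normalized trace, $\|y\|_p=\tau(|y|^p)^{1/p}$, and $\langle y,z\rangle=\tau(y^*z)$. In this section $\|y\|$ means $\|y\|_2$. When matrices such as $K$ or $Z_A$ appear as operators on $L^2$, they act by left multiplication.

The map $\cE_A$ is the trace-preserving conditional expectation onto $\cN_A\otimes\cM_{V\setminus A}$, where $\cN_A\subset\cM_A$ is the commutant of $\pi(U(q^{|A|}))$. It is an orthogonal projection on $L^2$. We have $\cE_A\cE_B=\cE_B\cE_A=\cE_B$ if $A\subset B$, and $\cE_A$ commutes with every operator on $L^2(\cM_{V\setminus A})$.

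Two-qudit gates on the edges of a connected graph generate the full unitary group. So, for each fixed $n$, the kernel of $H$ is the range of $\cE$. This proves Proposition \ref{prop:parallel}(1) for bounded $n$, and from now on $n$ is large.

Part (2) of the next lemma is a standard gluing estimate; compare \cite{BHH16,SHH25}.

\begin{lemma}\label{lem:alg}
There is a constant $L\ge2$ such that:
\begin{enumerate}
\item if $|A|\ge L$, then $Z_A$ is a central projection of $\cN_A$, and $Z_A\le2\sum_{i,j}P_A^{ij}$;
\item if $|A\cap B|\ge L$, then $\|\cE_A\cE_B-\cE_{A\cup B}\|_{2\to2}\le Cq^{-|A\cap B|}\le1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (R1), $Z_A$ is a sum of isotypic projections, hence central. Two distinct projections $P,P'$ among the $P_A^{ij}$ commute unless they share an index. In that case $\|PP'\|_\infty=q^{-|A|}$, so $PP'+P'P\ge-q^{-|A|}(P+P')$. Thus $M=\sum P_A^{ij}$ satisfies $M^2\ge(1-kq^{-|A|})M$. For $L$ large, its nonzero eigenvalues are at least $1/2$.

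(2) Transposing the last $b$ copies is an isometry of $L^2$ that reduces the claim to $b=0$. By Schur--Weyl duality, $\cN_A$ is then spanned by the $k!$ permutations $\sigma_A$ of the copies. These are unit vectors, with $\sigma_A=\bigotimes_{x\in A}\sigma_x$ and $0\le\langle\sigma_A,\sigma'_A\rangle\le q^{-|A|}$ for $\sigma\ne\sigma'$.

Set $\mathcal S_A=\sum_\sigma|\sigma_A\rangle\langle\sigma_A|$. Its nonzero spectrum is that of the Gram matrix, so $\|\mathcal S_A-\cE_A\|_{2\to2}\le k!\,q^{-|A|}$. In the product $\mathcal S_A\mathcal S_B$, the terms with $\sigma=\sigma'$ sum to $\mathcal S_{A\cup B}$. Each other term has norm at most $q^{-|A\cap B|}$.
\end{proof}

Define
\[
\Ent(y)=\tau\big(y^*y\log y^*y\big)-\|y\|^2\log\|y\|^2=2\,\frac{d}{dp}\|y\|_p^2\Big|_{p=2}.
\]
As a function of $y^*y$, this is convex and homogeneous of degree one, hence subadditive. Ricard and Xu \cite{RX16} proved that every trace-preserving conditional expectation $\cE'$ satisfies
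\[
\|y\|_p^2\ge\|\cE'y\|_p^2+(p-1)\|y-\cE'y\|_p^2,\qquad1<p\le2.
\]
Equality holds at $p=2$. Differentiating there gives
\begin{equation}\label{eq:rothaus}
\Ent(y)\le\Ent(\cE'y)+\Ent(y-\cE'y)+2\|y-\cE'y\|^2.
\end{equation}
The next lemma is the step at which bound pairs enter.

\begin{lemma}\label{lem:local}
Let $A,A'$ be disjoint, with $|A'|\le4L$ and either $|A|\ge L$ or $A=\emptyset$. There is an orthonormal basis $(b_\nu)$ of $\cN_A\otimes\cM_{A'}$ such that, for every matrix algebra $\cB$ and every $y=\sum_\nu b_\nu\otimes y_\nu$ with $y_\nu\in\cB$,
\[
\Ent(y)\le\sum_\nu\Ent(y_\nu)+C\|y\|^2+C|A|\,\|Z_Ay\|^2.
\]
For $A=\emptyset$, the last term is absent.
\end{lemma}

\begin{proof}
First take any orthonormal family $(b_\nu)$, and put $M=\|\sum b_\nu b_\nu^*\|_\infty$ and $w=\sum y_\nu^*y_\nu$. Writing $y$ as a row times a column gives $y^*y\le M(1\otimes w)$. Moreover, $w$ is the normalized partial trace of $y^*y$. Operator monotonicity of the logarithm and subadditivity therefore give
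\begin{equation}\label{eq:index}
\Ent(y)\le\|y\|^2\log M+\sum_\nu\Ent(y_\nu).
\end{equation}

Now take normalized matrix units as a basis. Consider the block of $\cN_A$ belonging to an irreducible representation $\lambda$, of multiplicity $f_\lambda\le k!$. On it, $\sum b_\nu b_\nu^*$ equals $f_\lambda\,q^{k|A|}d_\lambda^{-1}\dim\cM_{A'}$. By (R1) and (R2), this is at most $C$ on the blocks under $1-Z_A$. It is at most $Cq^{k|A|}$ on the others. Finally, subadditivity gives $\Ent(y)\le\Ent(Z_Ay)+\Ent((1-Z_A)y)$. Apply \eqref{eq:index} to both terms.
\end{proof}

\subsection{A log-Sobolev inequality with a penalty}
Call a positive operator $\cK$ on $L^2(\cM_A)$ \emph{dominant} if it has the following property. Whenever $\cB$ is a matrix algebra and $\Ent(z)\le\langle z,\cK'z\rangle$ for all $z\in\cB$, one has
\[
\Ent(y)\le\langle y,(\cK\otimes1+1\otimes\cK')y\rangle,\qquad y\in\cM_A\otimes\cB.
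\]
Averages of dominant operators are dominant, and so is any operator above a dominant one. Taking first $\cB=\C$ and then $\cB=\cM_A$, we see that a dominant $\cK$ satisfies this inequality with $\cK'=\cK$.

\begin{proposition}\label{prop:LSI}
Let $\Lambda=C$ on the complete graph and $\Lambda=(\log n)^C$ on the torus, with $C$ large. Then $1-\cE\le n\Lambda H$, and the operator $\Lambda(1+nH+n^4K)$ is dominant on $L^2(\cM)$.
\end{proposition}

This contains Proposition \ref{prop:parallel}(1). We first prove an inequality that does not involve the graph. Order the sites, and cut them into consecutive \emph{cells} $1,\dots,m$ with sizes in $[L,2L)$. Let $[i,j]$ denote the union of the cells $i,\dots,j$. Define
\[
g_j=1-\cE_{[j,j+1]},\qquad D_{ij}=\cE_{[i,j-1]}-\cE_{[i,j]}\quad(j\ge i+2),
\]
and
\begin{equation}\label{eq:Z}
\mathcal Z=\sum_{j\ge i+2}(j-i)\,D_{ij}Z_{[i,j-1]}D_{ij}+\sum_{i}(m-i+1)\,Z_{[i,m]}.
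\end{equation}

\begin{lemma}\label{lem:order}
For $i<j$ we have $1-\cE_{[i,j]}\le4\sum_{r=i}^{j-1}g_r$. Moreover, the operator $C(1+\sum_jg_j+\mathcal Z)$ is dominant.
\end{lemma}

\begin{proof}
Fix $i$. Put $F_{i-1}=F_i=1$. For $j>i$, put $F_j=\cE_{[i,j]}$ and $D_j=F_{j-1}-F_j$. The $D_j$ are mutually orthogonal projections, and $F_{r-1}$ commutes with $g_r$. We claim that
\begin{equation}\label{eq:martingale}
1-F_j\le4\sum_{r=i}^{j-1}F_{r-1}g_r.
\end{equation}
Indeed, $D_{i+1}=g_i$. For $r>i$ we have
\[
D_{r+1}=D_{r+1}F_{r-1}g_r+\big(F_r\cE_{[r,r+1]}-F_{r+1}\big)(D_r+D_{r+1}).
\]
By Lemma \ref{lem:alg}(2),
\[
\|D_{r+1}y\|^2\le2\|F_{r-1}g_ry\|^2+\tfrac29\big(\|D_ry\|^2+\|D_{r+1}y\|^2\big).
\]
Summing over $r$ gives \eqref{eq:martingale}, and hence the first assertion.

Let $\mathcal Z_i$ consist of the terms of \eqref{eq:Z} whose interval starts at cell $i$ or later. We show by downward induction on $i$ that, for a large constant $C_0$,
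\[
\cK_i=C_0+4(C_0+2)\sum_{r\ge i}g_r+C_0\mathcal Z_i
\]
is dominant on $L^2(\cM_{[i,m]})$. For $i=m+1$ the algebra is $\C$ and there is nothing to prove. For $i\le m$, iterating \eqref{eq:rothaus} gives
\[
\Ent(y)\le\Ent(F_my)+\sum_{j=i+1}^m\big(\Ent(D_jy)+2\|D_jy\|^2\big).
\]
For $j\ge i+2$, the element $D_jy$ lies in $\cN_{[i,j-1]}\otimes\cM_{[j,j]}\otimes\cM_{[j+1,m]}\otimes\cB$. Apply Lemma \ref{lem:local}, and then the induction hypothesis to the coefficients. This gives
\[
\Ent(D_jy)\le\big\langle D_jy,\big(C_0+C_0(j-i)Z_{[i,j-1]}+\cK_{j+1}+\cK'\big)D_jy\big\rangle.
\]
For $j=i+1$ we take $A=\emptyset$ and $A'=[i,i+1]$, and obtain the same bound without the $Z$-term. Similarly, taking $A=[i,m]$ if $i<m$ and $A'=[m,m]$ if $i=m$,
\[
\Ent(F_my)\le\langle F_my,(C_0+\cK')F_my\rangle+C_0(m-i+1)\|Z_{[i,m]}y\|^2.
\]

We now add these bounds, as quadratic forms in $y$.
\begin{itemize}
\item The terms containing $\cK'$ sum to $\cK'$.
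\item The constants sum to $C_0+(C_0+2)(1-F_m)$.
\item A term of $\mathcal Z_{i+1}$ starting at cell $i'$ occurs multiplied by the projection $\sum_{j<i'}D_j$, which commutes with it. So all $Z$-terms together are at most $C_0\mathcal Z_i$.
\item Likewise, $g_r$ occurs multiplied by $4(C_0+2)(1-F_{r-1})$.
\end{itemize}
By \eqref{eq:martingale}, the excess $(C_0+2)(1-F_m)$ is at most $4(C_0+2)\sum_rF_{r-1}g_r$. The total is therefore at most $\cK_i+\cK'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LSI}]
The set $[j,j+1]$ has bounded size. Comparing kernels in a space of bounded dimension, we get
\begin{equation}\label{eq:cell}
g_j\le C\sum_{\{x,x'\}\subset[j,j+1]}(1-\cE_{\{x,x'\}}).
\end{equation}

To bound $\mathcal Z$, fix $r=j-i\ge2$ and let $r'=\lceil r/40\rceil$. Set
\[
I=[i,j-1],\qquad B=[j-r',j],\qquad J=I\setminus B.
\]
Then $J$ contains at least $r/2$ cells, and
\[
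D_{ij}=\cE_I(1-\cE_B)+(\cE_I\cE_B-\cE_{[i,j]})(1-\cE_{[i,j]}).
\]
Since $Z_I$ commutes with $\cE_I$ and $Z_I\le Z_J$, Lemma \ref{lem:alg}(2) gives
\begin{equation}\label{eq:split}
\|Z_ID_{ij}y\|^2\le2\|Z_J(1-\cE_B)y\|^2+Cq^{-r/20}\|(1-\cE_{[i,j]})y\|^2.
\end{equation}

\emph{Complete graph.} Choose the order of the sites uniformly at random, and denote the average over orders by $\av$. By \eqref{eq:cell} and Lemma \ref{lem:order},
\begin{equation}\label{eq:avg}
\av(g_j)\le CH,\qquad\av(1-\cE_B)\le\av(1-\cE_{[i,j]})\le CrH.
\end{equation}
In particular, $1-\cE\le CnH$.

We have $|B|\le n/20+4L\le n/4$. Given $B$, the set $J$ is a uniform subset of $V\setminus B$ of prescribed size. Fix a pair of replicas, with associated set $S$, and let $Q_B$ be the projection onto the event $|S\setminus B|\le n/4$. Outside this event, $J$ avoids $S$ with probability at most $(3/4)^{|J|}$. So the conditional average of $P_J$, for this pair, is at most $(3/4)^{r/2}+Q_B$.

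The projection $Q_B$ commutes with $\cE_B$ and is bounded by the projection onto $\{|S|\le n/2\}$. Summing over pairs of replicas and using Lemma \ref{lem:alg}(1) and \eqref{eq:avg}, we obtain
\[
\av\|Z_J(1-\cE_B)y\|^2\le Cr(3/4)^{r/2}\langle y,Hy\rangle+2\langle y,Ky\rangle.
\]
The same argument with $B=\emptyset$ gives $\av(Z_{[i,m]})\le C(3/4)^{m-i+1}+2K$. For each $r$ there are at most $n$ intervals. Inserting these bounds in \eqref{eq:split} and \eqref{eq:Z} yields
\[
\av(\mathcal Z)\le C(1+nH+n^3K).
\]
Together with Lemma \ref{lem:order}, this proves the claim.

\emph{Torus.} List the boxes so that consecutive ones are adjacent, and order the sites box by box. Each pair in \eqref{eq:cell} is then joined by a path of length $O(R)$.

Conjugation by the swap of the two qudits of an edge $e$ is an isometry that fixes the range of $\cE_e$. It therefore moves $y$ by at most $2\|(1-\cE_e)y\|$. Swaps along the path turn $\cE_{\{x,x'\}}$ into the projection associated with its last edge. Hence
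\[
\|(1-\cE_{\{x,x'\}})y\|\le2\sum_{e\in\text{path}}\|(1-\cE_e)y\|.
\]
Each edge is used by $O(R^d)$ paths. It follows that $\sum_jg_j\le CR^{d+1}nH$, which also bounds $1-\cE$ by Lemma \ref{lem:order}.

Let $r_0=4(2R)^d$. In the first sum in \eqref{eq:Z}, the terms with $r<r_0$ add up to at most $Cr_0^3\sum_jg_j$, because $D_{ij}\le1-\cE_{[i,j]}$. If $r\ge r_0$, then $J$ contains a whole box, so $Z_J\le2K$. As $Z_J$ commutes with $\cE_B$, \eqref{eq:split} bounds these terms by $Cn^3K+C\sum_jg_j$. The second sum in \eqref{eq:Z} is at most $r_0^2+2n^2K$. Since $R=O(\log n)$, Lemma \ref{lem:order} completes the proof.
\end{proof}

\subsection{From entropy to parallel queries}\label{sec:conclusion}
Let $\Pi$ be the spectral projection of $K$ for $[0,n^{-4}]$. Define
\[
\cP(y)=\Pi y\Pi,\qquad\Psi_e=\cP\cE_e\cP.
\]
The map $\Psi_e$ is a gate that is killed when a bound pair is detected. We work on two copies of the system, which will carry the input and the output of the circuit. Let $\mathsf S=\Psi_e\otimes\Psi_{e'}$, where $e,e'$ are independent uniform edges, and let $\mathsf S_1,\mathsf S_2,\dots$ be independent copies of $\mathsf S$.

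\begin{lemma}\label{lem:hyper}
For $t=\lceil Cn\Lambda\log n\rceil$ and every $y\in\cM\otimes\cM$,
\[
\Ex\|\mathsf S_t\cdots\mathsf S_1y\|_2\le e^{C\Lambda}\|y\|_1,\qquad
\Ex\|\mathsf S_t\cdots\mathsf S_1y\|_\infty\le e^{C\Lambda}\|y\|_2.
\]
\end{lemma}

\begin{proof}
Put $H_2=1-(1-H)\otimes(1-H)$. Then $0\le H_2\le1$ and $H\otimes1+1\otimes H\le2H_2$. If $z=(\cP\otimes\cP)z$, Proposition \ref{prop:LSI} gives
\[
\Ent(z)\le4\Lambda\|z\|^2+2n\Lambda\langle z,H_2z\rangle.
\]
Let $p=2+c_0/(n\Lambda)$, where $c_0=1/(8k\log q+8)$. If $\|z\|=1$, the singular values $v$ of $z$ are at most $q^{kn}$, so $v^{p-2}\le1+(p-2)\log_+v^2$. Hence
\[
\|z\|_p^2\le\|z\|_p^p\le1+(p-2)(\Ent(z)+1).
\]
By homogeneity,
\begin{equation}\label{eq:pnorm}
\|z\|_p^2\le(1+1/n)\|z\|^2+\tfrac14\langle z,H_2z\rangle\qquad\text{if }z=(\cP\otimes\cP)z.
\end{equation}

Suppose $y=(\cP\otimes\cP)y$. Put $z=\mathsf Sy$ and $\eta=\|y-(\cE_e\otimes\cE_{e'})y\|^2$, so that $\Ex\eta=\langle y,H_2y\rangle$. All the maps involved are orthogonal projections, so $\|z\|^2\le\|y\|^2-\eta$ and $\|z-y\|^2\le\eta$. In particular, $\langle z,H_2z\rangle\le2\langle y,H_2y\rangle+2\eta$. Averaging \eqref{eq:pnorm} yields
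\begin{equation}\label{eq:onestep}
\Ex\|\mathsf Sy\|_p^2\le(1+1/n)\|y\|_2^2.
\end{equation}
Since $\mathsf S$ begins with $\cP\otimes\cP$, this holds for every $y$.

Every realization of $\mathsf S$ contracts $L^1$ and $L^\infty$. We apply complex interpolation to the map $y\mapsto(\mathsf Sy)_{e,e'}$, with values in the spaces $L^u(\Ex;L^v)$; see \cite[Chapter 5]{BL76} and \cite{PX03}. Interpolate \eqref{eq:onestep} with each of the two endpoint bounds, and use Jensen's inequality. With $\kappa=1/2-1/p$ and $x\in(0,1)$, the result is
\[
\Ex\|\mathsf Sy\|_{1/x'}\le e^{\vartheta/n}\|y\|_{1/x},\qquad\vartheta=2\min(x,1-x),\quad x'=x-\kappa\vartheta.
\]
Since $\kappa\ge c/(n\Lambda)$, the constant is at most $e^{C\Lambda(x-x')}$. The product of these constants along any number of iterations is at most $e^{C\Lambda}$.

Each iteration multiplies $1-x$ by $1+2\kappa$ if $x\ge1/2$, and multiplies $x$ by $1-2\kappa$ if $x\le1/2$. So $t$ iterations take $x$ from $1-1/n$ to below $1/2$, or from $1/2$ to below $1/n$. It remains to note that the matrices have size $q^{2kn}$, whence $\|y\|_{n/(n-1)}\le q^{2k}\|y\|_1$ and $\|y\|_\infty\le q^{2k}\|y\|_n$.
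\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:parallel}(2)]
Let $s_0=O(nt_n)$ be given by Lemma \ref{lem:BD}, and $t$ by Lemma \ref{lem:hyper}. Let $u=\lceil C_1n\Lambda(\Lambda+\log n)\rceil$, with $C_1$ large. Take $s=s_0+4t+2u$, which is $O(nt_n)$ for both families of graphs.

Split the gates after the first $s_0$ into six segments, of lengths $t,u,t,t,u,t$. Let $\Theta$ be the product of the corresponding maps, with $\cE_e$ replaced by $\Psi_e$ in the four segments of length $t$. Let $\Theta'$ be obtained from $\Theta$ by replacing each segment of length $u$ by $\cE$.

\emph{Comparison of $\Theta$ and $\Theta'$.} Let $\omega$ be the maximally entangled state on $\cH_{a,b}\otimes\cH_{a,b}$, and define the Choi matrix $X(\Theta)=D^{2k}(\Theta\otimes\id)(\omega)$. Then $\|X(\id)\|_1=1$, and the completely depolarizing channel has $X=1$.

Put $\zeta=\|X(\Theta)-X(\Theta')\|_\infty$. In the completely positive order, $\Theta-\Theta'$ lies between $-\zeta$ and $\zeta$ times the depolarizing channel. Hence $\|\Theta-\Theta'\|_\diamond\le\zeta$.

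A Kraus operator can be moved across $\omega$ at the cost of a transposition. The maps $\cE_e$, $\cE$ and $\cP$ are unchanged when their Kraus operators are transposed. We may therefore move the first three segments to the second factor, and pair the gates from the center outwards. This gives
\[
X(\Theta)-X(\Theta')=\mathsf S_{\rm out}\,(\mathsf F-\cE\otimes\cE)\,\mathsf S_{\rm in}\,X(\id).
\]
Here $\mathsf S_{\rm out}$ and $\mathsf S_{\rm in}$ are distributed as $\mathsf S_t\cdots\mathsf S_1$, the map $\mathsf F$ is a product of $u$ independent projections $\cE_e\otimes\cE_{e'}$, and all three are independent.

By Proposition \ref{prop:LSI}, $H_2\ge(1-\cE\otimes\cE)/(n\Lambda)$. Thus $\Ex\|(\mathsf F-\cE\otimes\cE)y\|^2\le(1-1/(n\Lambda))^u\|y\|^2$ for each $y$. Applying Lemma \ref{lem:hyper} twice, we obtain
\begin{equation}\label{eq:killed}
\Ex\|\Theta-\Theta'\|_\diamond\le e^{C\Lambda}\Big(1-\frac1{n\Lambda}\Big)^{u/2}\le n^{-2}.
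\end{equation}

\emph{Removing the killing.} Let $\rho$ be a state on $T_{a,b}$ and a reference system, and let $\rho_0$ be its image under the first $s_0$ gates. Erasing every $\cP$ turns $\Theta(\rho_0)$ into $\Phi_\be(\rho)$, and $\Theta'(\rho_0)$ into $\cE(\rho)$. We erase these $16t$ maps one at a time, starting in each product with the earliest.

Each erasure changes the output, in trace norm, by at most
\[
\tr|\chi-\Pi\chi\Pi|\le2\sqrt{\tr(\chi(1-\Pi))}\le2n^2\sqrt{\tr(K\chi)}.
\]
The first inequality is the gentle measurement bound, and $\chi$ is the state to which that $\cP$ is applied. This state is either the image of $\rho$ under at least $s_0$ initial gates, or $\cE(\rho)$.

In the first case, Lemma \ref{lem:BD} gives $\Ex\sup_\rho\tr(K\chi)\le n^{-12}$. In the second case the same bound follows by letting $s\to\infty$ in that lemma, because $\Ex[\Phi_\be]=(1-H)^s\to\cE$. Together with \eqref{eq:killed}, this shows that
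\[
\Ex\big\|(\Phi_\be-\cE)|_{\mathrm{End}(T_{a,b})}\big\|_\diamond\le n^{-2}+32\,t\,n^{-4}\le2n^{-2}
\]
for $n$ large. Summing over the boundedly many pairs $(a,b)$ completes the proof.
\end{proof}

\end{document}
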